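\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\ot{\otimes}
\def\C{\mathbb{C}}
\def\Tr{\mathrm{Tr}}
\def\End{\mathrm{End}}
\def\Hom{\mathrm{Hom}}
\def\Web{\mathrm{Web}}
\def\one{\mathbf{1}}
\def\sV{\mathsf{V}}
\def\sW{\mathsf{W}}
\def\sA{\mathsf{A}}
\def\sX{\mathsf{X}}
\def\sY{\mathsf{Y}}
\def\sZ{\mathsf{Z}}
\def\proof{\noindent{\bf Proof. }}
\def\qed{\hfill\rule{6.5pt}{6.5pt}\medskip}

\begin{document}

\title{Tensor functors between quantum $sl(3)$ categories\\ and irreducible Hecke symmetries for all generic $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

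\begin{abstract}
The Hecke symmetries on which the theory of Reflection Equation algebras is usually illustrated are block triangular, with blocks of rank at most two. We construct, for every $q$ which is not a root of unity, skew-invertible Hecke symmetries of rank three that have no such decomposition. They exist in all odd dimensions $N\ge 7$ and in all dimensions $N=M^2-1\ge 8$. They come from two explicit tensor functors from the representations of $U_q(sl(3))$ to those of $U_p(sl(3))$, with a different parameter $p$. The first sends the vector representation to $\C\oplus\C^3\oplus(\C^3)^*$, and the second sends it to the adjoint representation.
\end{abstract}

{\bf AMS Mathematics Subject Classification, 2020: 16T25, 17B37, 18M15, 81R50}

\section{Introduction}

In this paper we construct new Hecke type solutions of the Yang--Baxter equation. Let $V$ be a complex vector space of dimension $N$. A {\it Hecke symmetry} is an operator $R\in\End(V^{\ot2})$ such that
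\begin{equation}
R_1R_2R_1=R_2R_1R_2,\qquad (R-qI)(R+q^{-1}I)=0,
\label{Hecke}
\end{equation}
where $R_1=R\ot I$ and $R_2=I\ot R$. We call $q\in\C^\times$ {\it generic} if it is not a root of unity.

Each Hecke symmetry defines a Reflection Equation (RE) algebra. Gurevich, Saponov and Zaitsev \cite{GSZ} proved a Wick theorem and matrix Capelli identities for differential operators on these algebras. Like most results in this subject, theirs require only that $R$ be {\it skew-invertible}. The scope of the theory therefore depends on which skew-invertible Hecke symmetries exist. Their classification is the first of the three problems discussed in \cite{GPS}.

The basic invariant of $R$ is the Poincar\'e series $P_-(t)$ of its skew-symmetric algebra. If this is a polynomial of degree $r$, then $R$ is called {\it even of rank $r$}. Gurevich \cite{G} classified the symmetries with $P_-(t)=1+Nt+t^2$ in terms of bilinear forms, and produced higher ranks by {\it gluing} (see also \cite{MM}). We use this word in a broad sense: $R$ is a gluing if $V=V'\oplus V''$ with non-zero summands, $R$ preserves $V'\ot V'$ and $V''\ot V''$, and $R(V'\ot V'')=V''\ot V'$.

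\begin{definition}\rm
A Hecke symmetry is {\it reducible} if there is a subspace $0\ne U\ne V$ such that $R(U\ot V)=V\ot U$ or $R(V\ot U)=U\ot V$. Otherwise it is {\it irreducible}.
\end{definition}

Equivalently, $R$ is reducible if the matrix $PR$, where $P$ is the flip, is block triangular with respect to one of the two tensor factors. A reducible symmetry degenerates to a gluing of smaller ones (Lemma \ref{lem:deg}), so the irreducible symmetries are the building blocks of any classification. All gluings are reducible, and so are the Drinfeld--Jimbo matrices, their multiparameter and super versions, and the Cremmer--Gervais matrices. We know of no published irreducible even symmetry of rank greater than two with generic $q$.

Our main result, Theorem \ref{th:main}, is that such symmetries exist for {\it every} generic $q$. They have rank three, and they occur in every dimension of the form $N=2M+1$ or $N=M^2-1$ with $M\ge3$. They are not limits of reducible symmetries and do not degenerate to reducible ones.

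The source of these examples is a relation between quantum groups at different values of the parameter. We construct two tensor functors
$$
\mathrm{Rep}\,U_q(sl(3))\longrightarrow\mathrm{Rep}\,U_p(sl(3)).
$$
If $\sV$ and $\sW$ denote the two vector representations, the functors act as follows:
\begin{align}
\sV&\mapsto \one\oplus\sW\oplus\sW^*, & q+q^{-1}&=\sqrt2\,(p+p^{-1}),\label{f1}\\
\sV&\mapsto \hbox{the traceless part of }\sW\ot\sW^*, & q+q^{-1}&=p^2+1+p^{-2}.\label{f2}
\end{align}
They do not preserve the braidings, so the image of the Drinfeld--Jimbo matrix is a new operator. The Drinfeld--Jimbo matrix on $\C^3$ thus gives rise to Hecke symmetries on $\C^7$ and $\C^8$, and the procedure can be iterated.

The text is arranged in the following way. Section \ref{sec:2} recalls Kuperberg's description of quantum $sl(3)$ by webs and relates it to Hecke symmetries. The functors (\ref{f1}) and (\ref{f2}) are constructed in Sections \ref{sec:3} and \ref{sec:4}. In Section \ref{sec:5} we compute the determinant of the $R$-trace matrix for reducible symmetries of rank three. Section \ref{sec:6} contains the main theorem, examples, and a comparison with earlier work.

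\section{Preliminaries}
\label{sec:2}

Throughout the paper $k=q+q^{-1}$ and $i=\sqrt{-1}$. For generic $q$ the Hecke algebra $H_n(q)$ is semisimple, and a Hecke symmetry makes $V^{\ot n}$ a module over it. The coefficient of $t^n$ in $P_-(t)$ is the multiplicity in $V^{\ot n}$ of the character $R_j\mapsto-q^{-1}$. This is the rank of the antisymmetrizer $a_n$. In terms of $e=qI-R$ we have
\begin{equation}
a_2=\frac ek,\qquad a_3=\frac{e_1e_2e_1-e_1}{k(k^2-1)}.
\label{anti}
\end{equation}

The symmetry $R$ is {\it skew-invertible} if the linear map
\begin{equation}
\End(V)\to\End(V),\qquad Y\mapsto\Tr_2(Y_2R),
\label{skew}
\end{equation}
is bijective. Here $Y_2=I\ot Y$. This is a restatement of the definition used in \cite{GSZ}. In this case there is a unique matrix $C$ with $\Tr_2(C_2R)=I$, and the $R$-trace is $\Tr_RY=\Tr(CY)$.

We now recall the webs of Kuperberg \cite{Ku1}. A {\it web} is an oriented planar trivalent graph, with ends on the boundary, in which every vertex is a source $T$ or a sink $T'$. Linear combinations of webs are taken up to isotopy and the local relations
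\begin{equation}
\begin{aligned}
\hbox{loop}&=k^2-1,\\
\hbox{digon}&=k\cdot\hbox{strand},\\
\hbox{square with ends }a,b,c,d&=(ab)(cd)+(ad)(bc).
\end{aligned}
\label{web}
\end{equation}
The ends are listed in cyclic order, and $(ab)$ is an arc joining $a$ to $b$. Our sign for the digon differs from that of \cite{Ku1} by the rescaling $T'\mapsto-T'$.

Webs are the morphisms of a strict pivotal category generated by one object $\sV$, the oriented strand. We add direct sums and direct summands and denote the result by $\Web(k)$. It is defined for all $k\in\C$. We use two known facts.
\begin{itemize}
\item[(A)] The webs with a given boundary and without loops, digons and squares form a basis. Every web expands in this basis with coefficients polynomial in $k$ \cite{Ku1}.
\item[(B)] For generic $q$ the category $\Web(k)$ is equivalent to the category of finite dimensional type 1 modules over $U_q(sl(3))$, and $\sV$ corresponds to the vector representation \cite{Ku1,E}.
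\end{itemize}
To define a pivotal functor on $\Web(k)$, it suffices to give an object $\sZ$ and rotation invariant morphisms $T:\one\to\sZ^{\ot3}$ and $T':\sZ^{\ot3}\to\one$ which satisfy (\ref{web}).

Let $e\in\End(\sV\ot\sV)$ be the connected web with two vertices. Its rotation by a right angle is an H-shaped web $\sigma:\sV\ot\sV^*\to\sV^*\ot\sV$. The same letter denotes the H-shaped web going in the opposite direction, and $\omega$ denotes a cap followed by a cup, with any orientations. Relations (\ref{web}) give
\begin{gather}
e^2=ke,\qquad e_1e_2e_1-e_1=TT'=e_2e_1e_2-e_2,\label{erel}\\
\sigma\sigma=I+\omega,\qquad \sigma\omega=\omega\sigma=k\,\omega,\qquad \omega\omega=(k^2-1)\,\omega.\label{srel}
\end{gather}

A {\it realization} of $\Web(k)$ is a linear strong monoidal functor $F$ to finite dimensional vector spaces. Its {\it dimension} is $\dim F(\sV)$. For an object $\sZ$, take the images of the cup $\one\to\sZ\ot\sZ^*$ and of the cap $\sZ\ot\sZ^*\to\one$, and contract them over $F(\sZ^*)$. This gives an invertible operator $K_\sZ$ in $F(\sZ)$. Closing a strand $\sZ$ on the right amounts to taking the partial trace with the weight $K_\sZ$.

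Morphisms slide along cups and caps, so the operators $K_\sZ$ are natural in $\sZ$. Also $K_{\sY\ot\sZ}=K_\sY\ot K_\sZ$ and $K_\one=1$. In particular $K_\sZ\ot K_{\sZ^*}$ fixes the image of the cup, which is a non-degenerate tensor. Hence
\begin{equation}
\det K_\sZ\cdot\det K_{\sZ^*}=1.
\label{detK}
\end{equation}

The next two statements are standard. We prove them in order to fix the normalizations.

\begin{proposition}\label{prop:real}
Let $q$ be generic and let $F$ be a realization of $\Web(k)$ of dimension $N$. Then $R=qI-F(e)$ is a skew-invertible Hecke symmetry on $V=F(\sV)$, and
$$
P_-(t)=1+Nt+Nt^2+t^3,\qquad C=q^{-3}K_\sV.
$$
\end{proposition}

\proof
Relations (\ref{Hecke}) follow from (\ref{erel}). Up to the identifications given by cups and caps, the map (\ref{skew}) is the image of the rotated diagram $q\omega-\sigma$. By (\ref{srel}) this diagram has the inverse $q^{-1}\omega-\sigma$.

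Closing the right strand of $qI-e$ gives the scalar $q(k^2-1)-k=q^3$. This proves the formula for $C$. Finally, by (B) the images of $a_2$, $a_3$ and $a_4$ in $\Web(k)$ are $\sV^*$, $\one$ and $0$.
\qed

\begin{lemma}\label{lem:exist}
For all $\kappa\in\C$ and $M\ge3$ the category $\Web(\kappa)$ has a realization of dimension $M$.
\end{lemma}

\proof
Write $\kappa=p+p^{-1}$. For generic $p$, restrict the $U_p(sl(3))$-modules to $U_p(sl(2))$. The vector representation and its dual both become $\C^2\oplus\C$. With $\epsilon=x_1x_2-p\,x_2x_1$, the source is the quantum Levi-Civita tensor
$$
\epsilon\,x_3-p\,(x_1x_3x_2-p\,x_2x_3x_1)+p^2x_3\,\epsilon .
$$
Its components are multiples of the Temperley--Lieb cup $\epsilon$. Likewise, the components of the sink and of the cups and caps are Temperley--Lieb diagrams with coefficients in $\C[p^{\pm1}]$.

We obtain a monoidal functor from $\Web(\kappa)$ to the Temperley--Lieb category with loop value $-\kappa$, completed by sums and summands. The identities expressing this fact are polynomial in $p^{\pm1}$, so the functor exists for all $p\ne0$.

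Now represent the Temperley--Lieb cup and cap by a matrix $Q$ of size $M-1$ and its inverse. The only condition is $\Tr(Q^tQ^{-1})=-\kappa$. It holds for
$$
Q=\begin{pmatrix}0&1\\-c&0\end{pmatrix}\oplus I_{M-3},\qquad c+c^{-1}=\kappa+M-3 .
$$
The composite functor has dimension $M$.
\qed

These realizations correspond to Gurevich's gluing of a rank two symmetry with a line. For $M=3$ and $c=p$ we recover the {\it standard} realization.

In the next two sections the target category is $\Web(\kappa)$, and its generating object is denoted by $\sW$.

\section{The doubling functor}
\label{sec:3}

Let $q\in\C^\times$ and $\kappa=k/\sqrt2$. In $\Web(\kappa)$ consider the object
$$
\sZ=\sZ_0\oplus\sZ_1\oplus\sZ_2,\qquad \sZ_0=\one,\quad \sZ_1=\sW,\quad \sZ_2=\sW^*,
$$
with indices in $\mathbb{Z}/3$. A diagram with $\sZ$-strands is a sum over the labelings of its edges by $0,1,2$. An edge labeled $1$ is a $\sW$-strand, an edge labeled $2$ is a reversed $\sW$-strand, and an edge labeled $0$ is erased.

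We define a source $T$ and a sink $T'$ by their components. A component vanishes unless its three labels sum to zero. Otherwise it is a multiple of the evident web: the empty web for $000$, a vertex for $111$ and $222$, and an arc for $012$ and $021$. Labels are read clockwise at $T$ and counterclockwise at $T'$, up to cyclic permutations. Fix $s$ with $s^3=q$ and take the following coefficients:
\begin{equation}
\renewcommand{\arraystretch}{1.7}
\begin{array}{c|ccccc}
 &111&222&012&021&000\\ \hline
T&1&1&u=is&v=1&w=\sqrt2\,(q-i)\\
T'&\sqrt2&\sqrt2&u'=s^{-1}&v'=-i&w'=\dfrac{q+i}{\sqrt2\,q}
\end{array}
\label{weights}
\end{equation}
Both vertices are rotation invariant by construction.

\begin{theorem}\label{th:double}
For every $q\in\C^\times$ the vertices {\rm(\ref{weights})} define a pivotal functor
$$
\Web(k)\to\Web(k/\sqrt2),\qquad \sV\mapsto\one\oplus\sW\oplus\sW^*.
$$
\end{theorem}

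\proof
Let $\delta=\kappa^2-1$ be the value of a $\sW$-loop, and put
$$
\xi=u^2v'+v^2u'=\frac{i(q-i)}{s},\qquad \xi'=u'^2v+v'^2u=-\frac{i(q+i)}{s^2}.
$$
The coefficients (\ref{weights}) satisfy
\begin{gather}
uu'=i,\qquad vv'=-i,\qquad ww'=k=\sqrt2\,\kappa,\label{w1}\\
wu'v'+\sqrt2\,\xi=0,\qquad \sqrt2\,w'uv+\xi'=0.\label{w2}
\end{gather}

A $\sZ$-loop equals $1+2\delta=k^2-1$. The two outer labels of a non-zero digon coincide. If they are $1$ or $2$, the digon equals $\sqrt2\,\kappa+uu'+vv'=k$. If they are $0$, it equals $ww'+(uu'+vv')\delta=k$.

Now consider the square. Let its ends carry the labels $a,b,c,d$ in clockwise order, with sources at $a$ and $c$. Both sides of the square relation vanish unless $a+c=b+d$, which leaves $27$ cases. The label $j$ of the side between $a$ and $b$ determines the other inner labels. The four vertices are
$$
T(a,j,f),\quad T'(b,j,f'),\quad T(c,j',f'),\quad T'(d,j',f),
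$$
where $f=-a-j$, $f'=-b-j$ and $j'=j+b-c$.

The symmetries of the square and the interchange of labels $1\leftrightarrow2$ divide the $27$ cases into six orbits, of sizes $1,2,8,4,4,8$. The table gives the three summands for one representative of each orbit.
$$
\renewcommand{\arraystretch}{1.45}
\begin{array}{c|ccc|c}
abcd&j=0&j=1&j=2&\hbox{required sum}\\ \hline
0000&(ww')^2&(uu')^2\delta&(vv')^2\delta&2\\
1111&(vv')^2\,(ad)(bc)&2\cdot\hbox{square}&(uu')^2\,(ab)(cd)&(ab)(cd)+(ad)(bc)\\
1100&uu'vv'\,(ab)&\sqrt2\,\kappa\,vv'\,(ab)&uu'ww'\,(ab)&(ab)\\
1122&\sqrt2\,vv'\,\Gamma&\sqrt2\,uu'\,\Gamma&uu'vv'\,(ab)(cd)&(ab)(cd)\\
1020&w'v^2u'\,(ac)&\kappa\,u'v'\,(ac)&w'u^2v'\,(ac)&0\\
1202&\sqrt2\,v^2u'\,\Lambda&wu'v'\,\Lambda&\sqrt2\,u^2v'\,\Lambda&0
\end{array}
$$
Here $\Gamma$ is the web with two adjacent vertices, one joined to $a,d$ and the other to $b,c$. The web $\Lambda$ is a single vertex joined to $a,b,d$. The factors $\delta$ and $\kappa$ come from loops and digons.

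By (\ref{w1}) the first row sums to $2\kappa^2-2\delta=2$. The second row follows from the square relation in $\Web(\kappa)$, since $(uu')^2=(vv')^2=-1$. The third row gives $1-ik+ik=1$. In the fourth row the terms with $\Gamma$ cancel and $uu'vv'=1$. The sixth row is the first equality in (\ref{w2}), and the fifth row is the same equality multiplied by $w'/\sqrt2$.

Moving within an orbit changes the coefficients by a combination of two operations. One is the interchange $(u,u')\leftrightarrow(v,v')$, and the other is the interchange of the two rows of (\ref{weights}). The first operation does not affect any of the six verifications. The second does not affect the first four. It turns the last two sums into
$$
2\kappa\,uv+w\xi'=w\,(\sqrt2\,w'uv+\xi')\qquad\hbox{and}\qquad \sqrt2\,w'uv+\xi',
$$
which vanish by the second equality in (\ref{w2}).
\qed

\section{The adjoint functor}
\label{sec:4}

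In this section $q\ne-1$, $k\ne0,-1$, and
$$
\kappa^2=k+1 .
$$
These restrictions hold for every generic $q$ and for $q=1$. A $\sW$-loop now has the value $k$. The symbols $e$, $\sigma$ and $\omega$ refer to $\Web(\kappa)$.

We draw $\sA=\sW\ot\sW^*$ as an unoriented double strand. Let $\sX$ be the image of the projector
$$
\pi=I-\omega/k\in\End(\sA).
$$
Then $\sA=\sX\oplus\one$, and an $\sX$-loop has the value $k^2-1$.

Consider two rotation invariant vertices with three legs $\sX$. The vertex $m$ consists of three arcs, each joining two neighboring double legs. It is the matrix product. The vertex $n$ is {\it minus} the hexagon, whose six legs are grouped into three consecutive pairs. In both cases $\pi$ is applied to each double leg.

For vertices $a,b$ we use three diagrams. The digon formed by $a$ and $b$ is denoted by $\theta(a,b)$. The H-shaped diagram $H(a,b)\in\End(\sX\ot\sX)$ has $a$ on the left strand, $b$ on the right strand, and a horizontal edge between them. Its rotation by a right angle is denoted by $E(a,b)$, and it factors through $\sX$. Finally, $\Omega\in\End(\sX\ot\sX)$ is the cap followed by the cup.

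\begin{lemma}\label{lem:skein}
Let $G_1$ and $G_2$ be the endomorphisms of $\sX\ot\sX$ obtained by placing a hexagon on the first three, respectively the last three, strands of $\sA\ot\sA$ and applying the projectors. Then for $a\in\{m,n\}$
\begin{equation}
\theta(a,a)=k-\frac2k,\qquad H(a,a)=E(a,a)+\frac{\Omega-I}{k}.
\label{same}
\end{equation}
Moreover,
\begin{equation}
\theta(m,n)=\theta(n,m)=\eta:=-\frac{\kappa(k-2)}{k},\qquad
H(m,n)=\frac\kappa kI-G_2,\qquad H(n,m)=\frac\kappa kI-G_1.
\label{mixed}
\end{equation}
\end{lemma}

\proof
We expand $\pi=I-\omega/k$ on the inner edges. Closing one double leg of the three-arc diagram by a cap leaves the identity of $\sX$. Closing two adjacent legs of the hexagon leaves $\kappa$ times a square. By (\ref{web}) this is $\kappa(I+\omega)$, which equals $\kappa I$ on $\sX$.

In a digon, the term with $\omega$ on both inner edges vanishes on $\sX$. The other three terms give
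$$
\theta(m,m)=k-\frac1k-\frac1k,\qquad -\theta(m,n)=-\theta(n,m)=\kappa-\frac\kappa k-\frac\kappa k .
$$

With no projector on the inner edge, $H(m,m)$ and $E(m,m)$ are the same diagram $I\ot\omega\ot I$. The correction terms are $-I/k$ and $-\Omega/k$ respectively. This proves (\ref{same}) for $m$. With no projector on the inner edge, $-H(m,n)$ is $G_2$, and the correction term is $-\kappa I/k$. The case of $H(n,m)$ is symmetric.

It remains to prove (\ref{same}) for $n$. Define $\bar\sX\subset\sW^*\ot\sW$ and $\bar m$ in the same way as $\sX$ and $m$. By (\ref{srel}), $\sigma$ restricts to mutually inverse isomorphisms between $\bar\sX$ and $\sX$. The half-turn of $\sigma$ is again $\sigma$, so these isomorphisms respect cups and caps. Attaching $\sigma$ to the three legs of $\bar m$ produces the hexagon. Hence (\ref{same}) for $\bar m$ implies (\ref{same}) for $n$.
\qed

Put
$$
x_\pm=1\pm\frac i\kappa,\qquad y_\pm=\frac{1+q^{\pm1}}{\kappa},\qquad y=y_++y_- .
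$$
These numbers satisfy
\begin{equation}
x_++x_-=2,\qquad x_+x_-=y_+y_-=\frac{k+2}{\kappa^2},\qquad y=\frac{k+2}{\kappa},\qquad y\eta=-\frac{k^2-4}{k}.
\label{xy}
\end{equation}

\begin{theorem}\label{th:adj}
The vertices
\begin{equation}
T=m+\frac{x_-}{y_+}\,n,\qquad T'=x_+m+y_+n
\label{TT}
\end{equation}
define a pivotal functor $\Web(k)\to\Web(\kappa)$ with $\sV\mapsto\sX$.
\end{theorem}

\proof
The loop relation holds. By Lemma \ref{lem:skein} and (\ref{xy}) the digon equals
$$
\theta(T,T')=\theta(T',T)=2\Bigl(k-\frac2k\Bigr)+y\eta=k .
$$
The square is the product $S'S$, where
\begin{align*}
S&=H(T,T')=x_+H(m,m)+x_-H(n,n)+y_+H(m,n)+y_-H(n,m),\\
S'&=H(T',T)=x_+H(m,m)+x_-H(n,n)+y_-H(m,n)+y_+H(n,m).
\end{align*}
We have to prove that
\begin{equation}
S'S=I+\Omega .
\label{goal}
\end{equation}

By (A), the coordinates of $S'S-I-\Omega$ in the web basis are regular functions on the curve $\kappa^2=q+1+q^{-1}$, away from the excluded points. So we may assume that $\kappa$ is transcendental. Then (B) applies, $\sX$ is the adjoint representation, and
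$$
\sX\ot\sX\cong\one\oplus\sX\oplus\sX\oplus\sY ,
$$
where $\sY$ is the sum of the irreducible modules with highest weights $(3,0)$, $(0,3)$ and $(2,2)$. We check (\ref{goal}) on each part.

\smallskip
{\it The trivial component.} Here $S$ and $S'$ act by the digon value $k$, and $\Omega$ acts by $k^2-1$. So (\ref{goal}) holds. On the remaining components $\Omega=0$.

\smallskip
{\it The adjoint components.} We compute the action on the two-dimensional space $\Hom(\sX,\sX\ot\sX)$. The vertices $m$ and $n$ form a basis of it, because their Gram determinant $(k-2/k)^2-\eta^2$ is non-zero. In particular, every element of this space is rotation invariant.

The element $H(a,b)\,c$ is a triangle with the corners $a,b,c$. It is therefore unchanged by cyclic permutations of $a,b,c$. Together with (\ref{same}) this gives
\begin{align*}
H(m,m)\,m&=(k-3/k)\,m, & H(m,n)\,m=H(n,m)\,m=H(m,m)\,n&=\eta\,m-n/k,\\
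H(n,n)\,n&=(k-3/k)\,n, & H(m,n)\,n=H(n,m)\,n=H(n,n)\,m&=\eta\,n-m/k .
\end{align*}
Using (\ref{xy}), we find that $S$ and $S'$ have the same matrix in the basis $m,n$:
$$
\begin{pmatrix}\gamma&x_+\eta-y/k\\ x_-\eta-y/k&-\gamma\end{pmatrix},\qquad \gamma=\frac{i(k^2-2)}{\kappa k}.
$$
This matrix is traceless, so its square is a scalar. The scalar equals
\begin{align*}
\gamma^2+\frac{y^2}{k^2}+x_+x_-\eta^2-\frac{2y\eta}{k}
&=\frac1{k^2}\left(\frac{(k+2)^2-(k^2-2)^2}{k+1}+(k+2)(k-2)^2+2(k^2-4)\right)\\
&=\frac{k(4+k-k^2)+k(k^2-4)}{k^2}=1 .
\end{align*}

\smallskip
{\it The component $\sY$.} It is a sum of isotypic components of $\sA\ot\sA$, and $\pi\ot\pi$ is the identity on it. A morphism which factors through $\sW\ot\sW^*$ or $\sW^*\ot\sW$ vanishes on every subobject isomorphic to $\sY$. Consider
$$
\Sigma=I\ot\sigma\ot I:\ \sW\ot\sW^*\ot\sW\ot\sW^*\to\sW\ot\sW\ot\sW^*\ot\sW^*,
$$
and let $\Sigma'$ be the analogous morphism in the opposite direction. Since $\sigma\sigma=I+\omega$, they are mutually inverse on the isotypic components of the three types occurring in $\sY$.

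A hexagon is the composite of two webs $\sigma$ with one web $e$ between them. Writing $\bar e$ for $e$ with reversed orientations, we have on $\sY$
$$
G_1=\Sigma'(e\ot I\ot I)\Sigma,\qquad G_2=\Sigma'(I\ot I\ot\bar e)\Sigma .
$$
The morphism $e\ot\bar e$ factors through $\sW^*\ot\sW$. Therefore, on $\sY$,
$$
G_1^2=\kappa G_1,\qquad G_2^2=\kappa G_2,\qquad G_1G_2=G_2G_1=0 .
$$
By (\ref{same}), $H(m,m)=H(n,n)=-I/k$ on $\sY$. Since $(y\kappa-2)/k=1$, formulas (\ref{mixed}) give
$$
S=I-y_+G_2-y_-G_1,\qquad S'=I-y_-G_2-y_+G_1 .
$$
Hence $S'S=I+(\kappa y_+y_--y)(G_1+G_2)$, and this equals $I$ by (\ref{xy}).
\qed

\begin{remark}\rm
The two functors can be composed, and a composite may return to the initial parameter. For $k=-1/\sqrt2$ we have functors $\Web(k)\to\Web(-1/2)\to\Web(k)$. The corresponding $q$ is generic, because $k$ is not an algebraic integer. For this $q$ the category $\mathrm{Rep}\,U_q(sl(3))$ thus has a tensor endofunctor which sends the vector representation to the sum of the trivial representation and two adjoint ones.
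\end{remark}

\section{The $R$-trace matrix of a reducible symmetry}
\label{sec:5}

From now on $q$ is generic. By a {\it degeneration} of $R$ we mean a limit of operators $(g\ot g)^{-1}R\,(g\ot g)$ with $g\in GL(V)$.

\begin{lemma}\label{lem:deg}
A degeneration of a skew-invertible Hecke symmetry $R$ is a skew-invertible Hecke symmetry with the same series $P_-(t)$ and the same $\det C$. If $R$ is reducible, then one of its degenerations is a gluing.
\end{lemma}

\proof
The traces of the idempotents $a_n$ and the determinant of the map (\ref{skew}) are continuous in $R$ and invariant under conjugation. On skew-invertible symmetries the same is true of $\det C$. This proves the first claim.

Let $R(U\ot V)=V\ot U$. Since $R-R^{-1}$ is a scalar, $R$ maps $V\ot U$ into $U\ot V+V\ot U$. For the same reason it maps $U\ot U$ into $(U\ot V)\cap(V\ot U)=U\ot U$. So $R$ preserves the chain
$$
U\ot U\subset U\ot V+V\ot U\subset V\ot V .
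$$
Choose a complement $U'$, and let $g$ act by $1$ on $U$ and by $\varepsilon$ on $U'$. As $\varepsilon\to0$, the conjugates of $R$ tend to the associated graded operator. It is a gluing with $V'=U$ and $V''=U'$. If $R(V\ot U)=U\ot V$, the same argument gives a gluing with $V'=U'$ and $V''=U$.
\qed

\begin{lemma}\label{lem:two}
Let $R$ be a Hecke symmetry with $P_-(t)=1+dt+t^2$, and let $D$ be a matrix with $\Tr_2(D_2R)=\lambda I$. Then
$$
\Tr D=kq^{-2}\lambda,\qquad \det D=\pm(q^{-2}\lambda)^d .
$$
\end{lemma}

\proof
By (\ref{anti}), the operator $e=qI-R$ has rank one and $e_1e_2e_1=e_1$. Write $e^{ab}_{cd}=A^{ab}B_{cd}$. The last relation becomes $(BA)^tAB=I$, so $\det(AB)=\pm1$.

We have $\Tr_2(D_2e)=\mu I$, where $\mu=q\,\Tr D-\lambda$. Multiplying $e_1e_2e_1=e_1$ by $D_3$ and taking the trace over the third factor gives $k\mu=\Tr D$. Hence $\mu=q^{-2}\lambda$. In matrix form, $\Tr_2(D_2e)=\mu I$ reads $AD^tB^t=\mu I$. It remains to take determinants.
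\qed

\begin{proposition}\label{prop:det}
Let $R$ be a reducible skew-invertible Hecke symmetry with $P_-(t)=1+Nt+Nt^2+t^3$. Then
$$
\det(q^3C)\in\{\pm q^{N-3},\ \pm q^{3-N}\}.
$$
\end{proposition}

\proof
By Lemma \ref{lem:deg} we may assume that $R$ is a gluing. Let $R'$ and $R''$ be its restrictions to $V'\ot V'$ and $V''\ot V''$.

The $H_n(q)$-module $V^{\ot n}$ is the direct sum, over $a+b=n$, of the modules induced from $V'^{\ot a}\ot V''^{\ot b}$. Indeed, the natural map from this sum is onto because $R(V'\ot V'')=V''\ot V'$, and the dimensions agree. By Frobenius reciprocity, $P_-(t)$ is the product of the series of $R'$ and $R''$. These series are non-constant and have non-negative integer coefficients. So one of them is $1+t$ and the other is $1+(N-1)t+t^2$. Thus one of the spaces $V'$, $V''$ is a line, and the symmetry on it is the scalar $q$.

By uniqueness, $C$ is invariant under rescalings of $V'$ and $V''$, so $C=C'\oplus C''$. The diagonal block of $R$ on $V'\ot V''$ is zero. On $V''\ot V'$ it is $(q-q^{-1})I$, since $R=R^{-1}+(q-q^{-1})I$. The equation $\Tr_2(C_2R)=I$ therefore becomes
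$$
\Tr_2(C'_2R')=I,\qquad \Tr_2(C''_2R'')=\bigl(1-(q-q^{-1})\Tr C'\bigr)I .
$$

If $V'$ is the line, then $C'=q^{-1}$. Lemma \ref{lem:two} with $\lambda=q^{-2}$ gives $\det C''=\pm q^{-4(N-1)}$. So $\det(q^3C)=\pm q^{3-N}$.

If $V''$ is the line, Lemma \ref{lem:two} with $\lambda=1$ gives $\det C'=\pm q^{-2(N-1)}$ and $\Tr C'=kq^{-2}$. Then $C''=q^{-5}$, and $\det(q^3C)=\pm q^{N-3}$.
\qed

\section{Irreducible Hecke symmetries of rank three}
\label{sec:6}

We can now prove the main result.

\begin{theorem}\label{th:main}
Let $q\in\C^\times$ be any number which is not a root of unity, and let $N=2M+1$ or $N=M^2-1$ with $M\ge3$. There exists a skew-invertible Hecke symmetry $R$ on $\C^N$, with the parameter $q$, such that
$$
P_-(t)=1+Nt+Nt^2+t^3,\qquad \det(q^3C)=1 .
$$
This symmetry and all its degenerations are irreducible. Moreover, $R$ is not a limit of reducible Hecke symmetries with the parameter $q$.
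\end{theorem}

\proof
Take the functor $\Web(k)\to\Web(\kappa)$ of Theorem \ref{th:double} or of Theorem \ref{th:adj}. Compose it with a realization of $\Web(\kappa)$ of dimension $M$, which exists by Lemma \ref{lem:exist}. The result is a realization of $\Web(k)$ of dimension $2M+1$ or $M^2-1$. Proposition \ref{prop:real} gives a skew-invertible Hecke symmetry $R$ with the stated series.

Both functors are pivotal, so $q^3C$ equals $K_\sZ$ or $K_\sX$. We have
$$
K_\sZ=1\oplus K_\sW\oplus K_{\sW^*},\qquad K_\sX\oplus1=K_\sW\ot K_{\sW^*}.
$$
By (\ref{detK}), $\det(q^3C)=1$ in both cases.

Since $N>3$ and $q$ is not a root of unity, none of the four values in Proposition \ref{prop:det} equals $1$. Hence $R$ is irreducible, and by Lemma \ref{lem:deg} so are its degenerations.

Finally, any Hecke symmetry sufficiently close to $R$ is skew-invertible and has the same ranks of $a_2$, $a_3$ and $a_4$. It therefore has the same series $P_-(t)$. Its value of $\det(q^3C)$ is close to $1$, so it is irreducible as well.
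\qed

The matrices just constructed are algebraic functions of $q$. All the ingredients remain defined at $q=1$, where $\kappa^2=2$ or $\kappa^2=3$. So these symmetries have involutive limits, as is assumed in \cite{GSZ}. The Wick theorem and the Capelli identities of that paper apply to their RE algebras.

\begin{example}\rm
For the standard realization we obtain Hecke symmetries on $\C^7$ and $\C^8$ which commute with $U_p(sl(3))$. Here $p$ is given by (\ref{f1}) and (\ref{f2}) respectively. At $p=1$ they commute with the ordinary group $SL(3)$, although their own parameters are generic: $q=1+\sqrt2$ and $q=(3+\sqrt5)/2$.

The second of these has a short matrix description. Let $V=sl(3)$, let $\{z_j\}$ and $\{z^j\}$ be dual bases for the trace form, and let $a_0$ be the traceless part of a matrix $a$. At $p=1$ the web $\sigma$ acts on $\sX$ as minus the flip, so $m$ and $n$ are the product and the opposite product. Formula (\ref{TT}) gives
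$$
R(a\ot b)=\frac{3+\sqrt5}{2}\,a\ot b-\sum_{j=1}^8\Bigl((cz_j)_0\ot z^j+\frac{4-2i}{5+\sqrt5}\;z^j\ot(cz_j)_0\Bigr),
$$
where
$$
c=\frac{2+i}{2}\,(ab)_0+\frac{5+\sqrt5}{4}\,(ba)_0 .
$$
\end{example}

We finish by comparing these results with earlier work. Rank three symmetries with $N=3$ were studied by Ewen and Ogievetsky \cite{EO} and by Ohn \cite{Oh}, who also encoded them by pairs of cubic tensors. For $N>3$ the polynomial $1+Nt+Nt^2+t^3$ is realized by the gluings of \cite{G}. Theorem \ref{th:main} shows that gluings do not exhaust the symmetries with this polynomial, for any generic $q$.

The method of constructing $R$-matrices by verifying web relations is not new. Jones \cite{J} used it to obtain non-standard involutive symmetries in positive characteristic. Kuperberg \cite{Ku2} used it for Jaeger's Higman--Sims model, which is of type $B_2$ and has a fixed value of $q$. The coefficients (\ref{weights}) play the role of Ocneanu cells \cite{EP}, with webs in place of numbers. A product of the form $(\alpha\,ab+\beta\,ba)_0$ on $sl(3)$, with other coefficients, defines the algebra of Okubo \cite{Ok}. A rational $R$-matrix with a spectral parameter on the adjoint representation of $SU(3)$ is discussed in \cite{SLS}.

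Pinzari and Roberts \cite{PR} proved that for positive $q\ne1$ every braided tensor $*$-functor from $\mathrm{Rep}\,SU_q(3)$ to a braided tensor $C^*$-category with irreducible unit is full. Theorems \ref{th:double} and \ref{th:adj} show that general tensor functors need not be full, even when the target is another generic quantum $sl(3)$ category.

Both constructions use features special to $sl(3)$. They do not decide whether irreducible symmetries exist for all generic $q$ in ranks greater than three, or in rank three in the remaining dimensions $N>3$.

\begin{thebibliography}{GSZ}

\bibitem[E]{E} B. Elias, {\it Light ladders and clasp conjectures}, arXiv:1510.06840.

\bibitem[EO]{EO} H. Ewen, O. Ogievetsky, {\it Classification of the $GL(3)$ quantum matrix groups}, arXiv:q-alg/9412009.

\bibitem[EP]{EP} D. Evans, M. Pugh, {\it Ocneanu cells and Boltzmann weights for the $SU(3)$ ADE graphs}, M\"unster J. Math. 2 (2009), 95--142.

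\bibitem[G]{G} D. Gurevich, {\it Algebraic aspects of the quantum Yang--Baxter equation}, Leningrad Math. J. 2 (1991), 801--828.

\bibitem[GPS]{GPS} D. Gurevich, P. Pyatov, P. Saponov, {\it Representation theory of (modified) Reflection Equation algebra of $GL(m|n)$ type}, St. Petersburg Math. J. 20 (2009), 213--253.

\bibitem[GSZ]{GSZ} D. Gurevich, P. Saponov, M. Zaitsev, {\it Wick theorem and matrix Capelli identities for quantum differential operators on Reflection Equation Algebras}, arXiv preprint, December 2024.

\bibitem[J]{J} C. Jones, {\it Triangle presentations and tilting modules for $SL_{2k+1}$}, arXiv:2005.07172.

\bibitem[Ku1]{Ku1} G. Kuperberg, {\it Spiders for rank 2 Lie algebras}, Comm. Math. Phys. 180 (1996), 109--151.

\bibitem[Ku2]{Ku2} G. Kuperberg, {\it Jaeger's Higman--Sims state model and the $B_2$ spider}, J. Algebra 195 (1997), 487--500.

\bibitem[MM]{MM} S. Majid, M. Markl, {\it Glueing operation for $R$-matrices, quantum groups and link-invariants of Hecke type}, Math. Proc. Cambridge Philos. Soc. 119 (1996), 139--166.

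\bibitem[Oh]{Oh} C. Ohn, {\it Quantum $SL(3,\C)$'s with classical representation theory}, J. Algebra 213 (1999), 721--756.

\bibitem[Ok]{Ok} S. Okubo, {\it Pseudo-quaternion and pseudo-octonion algebras}, Hadronic J. 1 (1978), 1250--1278.

\bibitem[PR]{PR} C. Pinzari, J. E. Roberts, {\it A rigidity result for extensions of braided tensor $C^*$-categories derived from compact matrix quantum groups}, arXiv:1007.4480.

\bibitem[SLS]{SLS} L. Stronks, J. van de Leur, D. Schuricht, {\it On rational $R$-matrices with adjoint $SU(n)$ symmetry}, arXiv:1606.02516.

\end{thebibliography}

\end{document}
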